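\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),leftmargin=*}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Sch}{\mathbb{S}}
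\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fpmod}{mod}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Residue Fields and Nilpotence in Moderate Growth]{Residue Fields and Nilpotence for Rational tt-Categories of Moderate Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every prime of a Schur-finite rational tensor triangulated category is the kernel of a tt-functor to a tt-field, unique up to field extension. Neither rigidity nor an enhancement is assumed. Exactly two kinds of residue field occur: modules over an even 2-periodic field, and the stable module category of $k[y]/(y^3)$ with an exotic tensor product. The residue functors detect $\otimes$-nilpotence and yield a nerves of steel theorem without rigidity. For a 2-ring, rigid or not, only the first kind occurs, and the residue functors can be chosen to be maps of 2-rings.
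\end{abstract}
\subjclass[2020]{18G80; 18F99, 18M05, 55P43}
\keywords{tensor triangular geometry, tt-field, moderate growth, nilpotence theorem}

\maketitle
\tableofcontents

\section{Introduction}
In \cite[\S4.3]{BalICM}, Balmer asked for a theory of residue fields in tensor triangular geometry, in which every prime would be the kernel of a tt-functor to a ``field.'' Hyslop \cite{Hys26} constructed such functors for Schur-finite rational rigid 2-rings, and deduced that the homological and Balmer spectra agree in that case. His construction uses the $\EE_\infty$-enhancement to form modules over commutative algebras, and it uses duals to produce those algebras. In this paper we remove both hypotheses. Residue fields still exist and are essentially unique, but one new kind of field has to be allowed.

\subsection{Some background} Our starting point is the following result.

\begin{theorem}[{\cite[Theorem~1.3]{Hys26}}]\label{thm:Hyslop}
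A Schur-finite rational rigid 2-ring has enough tt-fields of the form $\Perf(L)$, with $L$ an even 2-periodic field. It also satisfies the nerves of steel condition: its homological spectrum maps bijectively to its Balmer spectrum.
\end{theorem}

The nerves of steel condition fails for general rigid tt-categories \cite{BHR26,Cou26}. Balmer and Ni \cite{BN26} have recently proved it for all rigid tt-categories whose objects are integrally Schur-finite. This removes rationality and the enhancement from the second half of Theorem~\ref{thm:Hyslop}, while keeping rigidity. Our main concern is the first half. For rigid additive categories, tensor functors to super vector spaces were studied by O'Sullivan \cite{OS}, building on Deligne's theorem \cite{Del02}. In the triangulated setting the difficulty is to make such a functor exact, and this cannot always be done.

Let $k=k_0[u^{\pm1}]$, with $|u|=2$, be an even 2-periodic field of characteristic zero. We call the category of finite free graded $k$-modules an \emph{ordinary field}; this is the homotopy category of Hyslop's $\Perf(L)$. The finite free graded modules over $k[x]/(x^2)$, with $|x|=1$, also form a tt-field, which we call an \emph{exotic field}. Its underlying triangulated category is the stable module category of $k_0[y]/(y^3)$, and it appears in the classification of triangulations on projective modules by Hovey and Lockridge \cite{HL07}. A \emph{point} of a tt-category is a tt-functor to an ordinary field, or a tt-functor to an exotic field under which some triangle remains non-split.

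\subsection{Layout of the paper} In \S2 we collect what we need about Schur functors and describe the two kinds of field. In \S3 we carry out Deligne's splitting construction without duals, and we classify the matrices that arise from morphisms of a rational tt-category (Theorem~\ref{thm:matrices}). This classification is the heart of the paper. In \S4 we deduce the main theorem.

\begin{theorem}[Theorems~\ref{thm:existence} and~\ref{thm:uniqueness}]\label{thm:main}
Let $\cK$ be a rational tt-category, not assumed to be rigid or to have an enhancement. A prime $\cP$ is the kernel of a point $\Phi_\cP$ if and only if the localization $\cK_\cP$ is Schur-finite. The point is unique up to field extension and isomorphism. In particular, every Schur-finite rational tt-category has enough tt-fields.
\end{theorem}

Neither rationality nor the exotic fields can be left out of this statement (Remark~\ref{rem:sharp}). The remaining conclusions of \cite{Hys26} also extend.

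\begin{theorem}[Theorems~\ref{thm:nilpotence} and~\ref{thm:steel}]\label{thm:introNil}
Let $\cK$ be a Schur-finite rational tt-category.
\begin{enumerate}
\item A morphism $f$ is $\otimes$-nilpotent if and only if $\Phi_\cP(f)$ is $\otimes$-nilpotent for every prime $\cP$.
\item Among the Serre $\otimes$-ideals of $\fpmod(\cK)$ lying over a prime $\cP$ there is a largest one, namely the kernel of the exact functor induced by $\Phi_\cP$.
\end{enumerate}
\end{theorem}

For rigid $\cK$, part (b) is the nerves of steel condition and is contained in \cite{BN26}. Without rigidity, the literal formulation with maximal Serre ideals fails even in the Schur-finite case \cite[Example~3.8]{Xu26}, and (b) takes its place. We also obtain the exact-nilpotence condition (Corollary~\ref{cor:ENC}), which fails for general non-rigid categories \cite{Hys25}. Non-rigid examples include bounded derived categories of finite-dimensional representations of monoids or finite categories in characteristic zero.

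Finally, we show that a suitable enhancement excludes the exotic fields. The non-rigid case is treated in Appendix~A.

\begin{theorem}[Corollary~\ref{cor:Em}; Theorem~\ref{thm:2ring}]
All points of a rational rigid $\EE_m$-2-ring with $m\geq3$ are ordinary. If $\cC$ is any Schur-finite rational 2-ring, rigid or not, then every prime is the kernel of a map of 2-rings $\cC\to\Perf(L)$ with $L$ an even 2-periodic field.
\end{theorem}

\subsection{Conventions and notation}
\begin{enumerate}
\item A \emph{tt-category} is an essentially small triangulated category with a symmetric monoidal structure, compatible as in \cite[\S A.2]{HPS} but not assumed closed. Thus, with $S=\Sigma\unit$, we identify $\Sigma$ with $-\otimes S$, each $A\otimes-$ preserves distinguished triangles, and the symmetry of $S\otimes S$ is $-1$. \emph{Rational} means $\QQ$-linear.
\item We take tt-categories to be idempotent complete, which is harmless \cite{BS01,Bal05}. The localization $\cK_\cP$ is the idempotent completion of $\cK/\cP$. It is \emph{local}, meaning that its zero ideal is prime.
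\item An \emph{$\EE_m$-2-ring} is an essentially small idempotent complete stably $\EE_m$-monoidal $\infty$-category. A \emph{2-ring} is an $\EE_\infty$-2-ring.
\item Rings are graded-commutative $\QQ$-algebras, and their elements and ideals are homogeneous. We write $\Free(R)$ for the category of finite free graded $R$-modules, and $I(\varphi)$ for the ideal generated by the entries of a matrix $\varphi$.
\item A \emph{line} is an object $E=S^{\otimes i}$ with $i\in\mathbb{Z}$. The symmetry of $E\otimes E$ is $\dim E=(-1)^i$. To \emph{twist} is to tensor with a line. A \emph{free} object of rank $(m|n)$ is a sum of $m$ even and $n$ odd lines, and we put $\rk=m+n$.
\end{enumerate}

\section{Background on Schur Functors and tt-Fields}

\subsection{Recollection on Schur functors}
In this subsection we work in a non-zero idempotent complete $\QQ$-linear additive symmetric monoidal category, with an invertible object $S$ of symmetry $-1$. We write $\Sch_\lambda$ for the Schur functor of a partition $\lambda$. An object is \emph{Schur-finite} if some $\Sch_\lambda$ kills it, and a category is Schur-finite if all its objects are.

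\begin{fact}[{\cite[\S1]{Del02}}]\label{fact:Schur}
There are natural isomorphisms
\[\Sch_\lambda(X\oplus Y)\cong\bigoplus_{\mu,\nu}(\Sch_\mu X\otimes\Sch_\nu Y)^{\oplus c^\lambda_{\mu\nu}},\qquad
\Sch_\lambda(X\otimes S)\cong\Sch_{\lambda^t}X\otimes S^{\otimes|\lambda|},\]
where the $c^\lambda_{\mu\nu}$ are Littlewood--Richardson coefficients. A free object of rank $(m|n)$ is killed by $\Sch_\lambda$ if and only if $\lambda$ contains the box $(m+1,n+1)$.
\end{fact}

Let $\lambda(m,n)$ be the rectangle with $m+1$ rows and $n+1$ columns, and let $\mu(m,n)$ be obtained from it by removing the corner box.

\begin{lemma}\label{lem:Schur}
Let $\varphi,\psi$ be morphisms, and let $V$ be free of rank $(m|n)$.
\begin{enumerate}
\item If $\Sym^r\varphi\otimes\psi=0$ and $\bigwedge^r\varphi\otimes\psi=0$, then $\varphi^{\otimes r^2}\otimes\psi=0$.
\item The object $\Sch_{\mu(m,n)}V$ is free and non-zero, while $\Sch_{\mu(m,n)}$ kills every proper free summand of $V$.
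\item If $\Sch_{\lambda(m,n)}(V\oplus N)=0$, then $N=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The annihilator of $\varphi^{\otimes r^2}\otimes\psi$ in $\QQ[\Sigma_{r^2}]$ is a two-sided ideal containing the symmetrizer and the antisymmetrizer of $\Sigma_r$. Every partition of $r^2$ has a row or a column of length at least $r$, so this is the unit ideal. This proves (a). Part (b) follows from Fact~\ref{fact:Schur}. For (c), note that $\Sch_{\mu(m,n)}V\otimes N$ is a summand of $\Sch_{\lambda(m,n)}(V\oplus N)$.
\end{proof}

We need to encode the ideal $I(f)$ without using duals. Fix $(m,n)\neq(0,0)$, put $\mu=\mu(m,n)$ and $d=|\mu|$, and let $e_\mu\in\QQ[\Sigma_d]$ be the central idempotent of $\mu$. For $f\colon X\to Y$, let
\[\psi(f)\colon\bigoplus_{i=1}^{d}Y^{\otimes(i-1)}\otimes X\otimes Y^{\otimes(d-i)}\longrightarrow Z:=e_\mu Y^{\otimes d}\]
be given by $f$ in the $i$th factor, followed by $e_\mu$. This is natural in $f$ and commutes with additive symmetric monoidal functors. The next argument is in the spirit of Razmyslov's trace identities \cite{Raz74}.

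\begin{lemma}\label{lem:entries}
If $f$ is a map in $\Free(R)$ and $Y$ has rank $(m|n)$, then $Z$ is free and non-zero, and $\psi(f)$ has image $I(f)Z$.
\end{lemma}
\begin{proof}
The module $Z$ is a sum of copies of $\Sch_\mu Y$, and the image clearly lies in $I(f)Z$. The character of $\lambda(m,n)$ restricts to that of $\mu$. Hence the vanishing of $e_{\lambda(m,n)}$ on $Y^{\otimes(d+1)}$ can be written as
\[e_\mu\otimes1_Y=\sum_{\sigma\in\Sigma_{d+1}\smallsetminus\Sigma_d}c_\sigma\sigma,\qquad c_\sigma\in\QQ.\]
Evaluate this on $w\otimes f(v)$, then apply a functional $\beta$ to the last factor and $e_\mu$ to the others. The left side gives $\pm\beta(f(v))\,e_\mu w$. Each $\sigma$ on the right moves $f(v)$ into one of the first $d$ factors, so the right side lies in the image of $\psi(f)$.
\end{proof}

\subsection{Ordinary and exotic fields}
Let $k=k_0[u^{\pm1}]$ be an even 2-periodic field. The \emph{ordinary field} over $k$ is $\Free(k)$ with the split triangles. Now let $\Lambda=k[x]/(x^2)$ with $|x|=1$, so that $x$ is a map $\unit\to S$. By Gaussian elimination, every map in $\Free(\Lambda)$ is a direct sum of an isomorphism, a zero map, and twists of $x$.

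\begin{proposition}\label{prop:exotic}
For each unit $v\in k$ of degree $-2$, the category $\Free(\Lambda)$ is a tt-category whose distinguished triangles are the sums of split triangles and twists of
\[T_v\colon\quad\unit\xto{x}S\xto{x}S^{\otimes2}\xto{vx}S.\]
\end{proposition}
\begin{proof}
The triangulation is known; compare \cite[Theorem~1.1]{HL07}. The stable module category of $k_0[y]/(y^3)$ has indecomposables $k_0$ and $\Sigma k_0=k_0[y]/(y^2)$, and the graded endomorphism ring of $k_0$ is $\Lambda$. It is therefore equivalent to $\Free(\Lambda)$, compatibly with suspension. The non-split self-extension of $k_0$ shows that the cone of $x$ is a line. By exactness, the triangle on $x$ is then isomorphic to some $T_v$. Rescaling $u$ gives every $v$.

It remains to see that $S\otimes-$ preserves and reflects distinguished triangles. Since the symmetry of $S\otimes S$ is $-1$, this functor takes a triangle to one isomorphic to its threefold rotation.
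\end{proof}

We call this an \emph{exotic field}. For both kinds of field, the category of all free modules is a tt-field in the sense of \cite{BKS19}: every object is a sum of lines, so every non-zero object is $\otimes$-faithful. For both kinds the coefficient ring is self-injective.

\begin{definition}
An \emph{ordinary point} of a tt-category $\cK$ is a tt-functor to an ordinary field. An \emph{exotic point} is a tt-functor to an exotic field which sends some distinguished triangle to a non-split triangle. The \emph{kernel} of a point is the prime ideal of objects that it kills.
\end{definition}

A tt-functor to an exotic field which splits every triangle gives an ordinary point by reduction modulo $x$, so nothing is lost in this definition.

\begin{lemma}\label{lem:samekernel}
A point $\Phi$ of a rational tt-category is exotic if and only if $\Phi(f)\neq0=\Phi(f\otimes f)$ for some $f$. Two points with the same kernel assign the same rank to each object and kill the same morphisms. In particular they are of the same kind.
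\end{lemma}
\begin{proof}
There is no such $f$ for an ordinary point. If $\Phi$ is exotic, some $\Phi(g)$ is the sum of an isomorphism, say of rank $(m|n)$, and a non-zero matrix with entries in $(x)$. Then $f=\Sch_{\lambda(m,n)}(g)$ works, by Fact~\ref{fact:Schur} and Lemma~\ref{lem:Schur}(b).

The rank of $\Phi X$ is determined by the set of $\lambda$ for which $\Sch_\lambda X$ lies in the kernel. If $\Lambda$ is the coefficient ring and $f\colon X\to Y$, exactness gives
\[2\operatorname{length}(\im\Phi f)=\operatorname{length}(\Lambda)\cdot\bigl(\rk\Phi X+\rk\Phi Y-\rk\Phi(\cone f)\bigr).\]
So the kernel determines whether $\Phi f=0$.
\end{proof}

Maps to exotic fields will come from the following lemma.

\begin{lemma}\label{lem:retract}
Let $(R,\gm,k)$ be a local ring with a unit of degree $2$, and let $a\in R^1$ satisfy $\ann(a)=(a)$. Then there is a local ring map $R\to k[x]/(x^2)$ sending $a$ to $x$.
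\end{lemma}
\begin{proof}
The ring $R/\gm^{\mathrm{ev}}R$ is the split square-zero extension of $k$ by the vector space $R^{\mathrm{odd}}/\gm^{\mathrm{ev}}R^{\mathrm{odd}}$. It suffices to show that $a$ is non-zero there.

Suppose that $a=\sum_{i=1}^ny_ix_i$, with $y_i\in\gm$ even and $x_i$ odd. Let $B$ be the exterior $R$-algebra on odd generators $e_1,\dots,e_n$, with the Koszul differential $de_i=y_i$. The element $\zeta=\sum e_ix_i$ is even, with $d\zeta=a$ and $\zeta^{n+1}=0$. If $\zeta^{s+1}=a\omega+d\omega'$, then applying $d$ gives $a\bigl((s+1)\zeta^s+d\omega\bigr)=0$. As $B$ is free over $R$, it follows that $\zeta^s\in aB+dB$. Descending induction gives $1\in aB+dB\subseteq\gm B$, a contradiction.
\end{proof}

\section{Splitting Categories}
Throughout this section, $\cK$ is an arbitrary rational tt-category. We cannot form triangulated categories of modules in $\cK$. Instead we pass to additive categories which remember the triangles of $\cK$, although most of their morphisms have no cone.

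\begin{definition}
A \emph{splitting category} for $\cK$ is a non-zero idempotent complete $\QQ$-linear additive symmetric monoidal category $\cD$, with a $\QQ$-linear symmetric monoidal functor $j\colon\cK\to\cD$, such that:
\begin{enumerate}[label=(S\arabic*)]
\item every object of $\cD$ is a retract of some $jX$;
\item if $W,W'$ are distinguished triangles of $\cK$, every commutative square in $\cD$ between the first maps of $jW$ and $jW'$ extends to a morphism of triangles;
\item if a morphism $\varphi$ of $\cD$ has $\Sym^n\varphi\neq0$ for all $n$, then the identity of $\unit$ factors through $\varphi$.
\end{enumerate}
\end{definition}

\subsection{Deligne's construction without duals}
The following is modelled on the localized symmetric algebras of \cite[\S2]{Del02} and \cite[Theorem~4.3]{Hys26}. The observation is that the category of free modules over such an algebra can be written down without duals.

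\begin{theorem}\label{thm:splitting}
Let $\cK\neq0$, and let $\cM$ be a set of morphisms of $\cK$ all of whose finite tensor products are non-zero. Then there is a splitting category in which no member of $\cM$ is $\otimes$-nilpotent.
\end{theorem}
\begin{proof}
We may assume that $\cK$ is small and strict monoidal. By an \emph{extension} we mean a $\QQ$-linear strict symmetric monoidal functor $\cK\to\cE$ which is the identity on objects and satisfies (S2). The colimit of a chain of extensions is an extension.

Given an extension $\cE$ and a morphism $\varphi\colon X\to Y$ in it, define $\cE'$ by
\[\Hom_{\cE'}(A,B)=\bigoplus_{p,q\geq0}\Hom_\cE(X^{\otimes p}\otimes A,\,Y^{\otimes q}\otimes B)_{\Sigma_p\times\Sigma_q}.\]
Morphisms are composed and tensored along the factors $A,B$, while the auxiliary copies of $X$ and $Y$ are collected on the left. The order of the auxiliary copies does not matter in the coinvariants, so $\cE'$ is symmetric monoidal. Identifying coinvariants with invariants, a square as in (S2) is a finite family of squares in $\cE$ between the triangles $X^{\otimes p}\otimes W$ and $Y^{\otimes q}\otimes W'$. Hence $\cE'$ is an extension.

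The identities of $X$ and $Y$ define maps $\unit\to X$ and $Y\to\unit$ in $\cE'$. Their composite with $\varphi$ is the element $\delta\in\End_{\cE'}(\unit)$ represented by $\varphi$. Put $\cE\langle\varphi\rangle=\cE'[\delta^{-1}]$. Clearing denominators shows that this is an extension. In it, the identity of $\unit$ factors through $\varphi$. Moreover, $\delta^n\psi$ is the class of $\varphi^{\otimes n}\otimes\psi$, so
\begin{equation}\label{eq:kernel}
\text{a morphism $\psi$ of $\cE$ dies in $\cE\langle\varphi\rangle$}\iff\Sym^n\varphi\otimes\psi=0\text{ for some }n.
\end{equation}

Well-order $\cM$, and apply this construction successively to $\varphi=s\oplus(s\otimes1_S)$ for $s\in\cM$, taking colimits at limit stages. By \eqref{eq:kernel} and Lemma~\ref{lem:Schur}(a), all finite tensor products of members of $\cM$ survive every stage. Afterwards, no member of $\cM$ can be $\otimes$-nilpotent in any non-zero further extension.

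Next, run through all morphisms $\varphi$ of the extension obtained. Apply the construction to $\varphi$ whenever all $\Sym^n\varphi$ are non-zero at the current stage. By \eqref{eq:kernel}, the unit stays non-zero. Repeat this pass countably many times and take the colimit. The result satisfies (S3), and its idempotent completion is the required $\cD$.
\end{proof}

For the rest of this section we fix a splitting category $\cD$, and we put $R=\bigoplus_i\Hom_\cD(\unit,S^{\otimes i})$. The free objects of $\cD$ form a copy of $\Free(R)$, and we call maps between them \emph{matrices}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The ring $R$ is local, has a unit of degree $2$, and every element of its maximal ideal $\gm$ is nilpotent. So a matrix is $\otimes$-nilpotent if and only if its entries lie in $\gm$.
\item If $\varphi$ is not $\otimes$-nilpotent, then the identity of some line factors through $\varphi$.
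\item A Schur-finite object of $\cD$ is the sum of a free object and a $\otimes$-nilpotent object.
\item A dualizable object is free if it does not have both $\unit$ and $S$ as retracts.
\end{enumerate}
\end{lemma}
\begin{proof}
By (S3), every element of $R^0$ is nilpotent or invertible. Applying (S3) to the identity of $S^{\otimes2}$ gives a unit of degree $2$. Odd elements square to zero, so (a) follows. For (b), Lemma~\ref{lem:Schur}(a) shows that (S3) applies to $\varphi$ or to $\varphi\otimes1_S$.

The free summands of a Schur-finite object need a little care, since a partition bounds both components of their rank: if $\Sch_\lambda X=0$ and $X$ has a free summand of rank $(m|n)$, then $(m+1,n+1)$ is a box of $\lambda$. So there is a free summand of maximal total rank, and its complement is $\otimes$-nilpotent by (b). This proves (c). An object as in (d) is killed by a symmetric or an exterior power, by (S3), so (c) applies. A dualizable $\otimes$-nilpotent object $N$ vanishes, because it is a retract of $N^{\otimes r}\otimes(N^\vee)^{\otimes(r-1)}$ for every $r\geq1$.
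\end{proof}

\subsection{Triangles and their duals}
Call a triangle in $\cD$ \emph{distinguished} if it is a retract of the image of a distinguished triangle of $\cK$. These triangles include the split ones, and are closed under rotation, finite sums, retracts and the functors $A\otimes-$. They inherit the extension property (S2). The usual arguments then show that $\Hom(A,-)$ and $\Hom(-,A)$ take them to long exact sequences, and that each is determined up to isomorphism by its first map. We refer to the former property as \emph{exactness}.

Call a morphism of $\cD$ \emph{admissible} if it is a retract, as an arrow, of some $jf$.

\begin{lemma}\label{lem:admissible}
A morphism is admissible if and only if it occurs in a distinguished triangle.
\end{lemma}
\begin{proof}
One direction is clear. For the other we argue as in \cite{BS01}. Extend an idempotent endomorphism of the arrow $jf$ to an endomorphism of its triangle, with third component $e$. Then $e^2-e$ composes to zero with both adjacent maps, so $(e^2-e)^2=0$ by exactness. Replacing $e$ by $3e^2-2e^3$ gives an idempotent endomorphism of the triangle, whose image is the triangle we want.
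\end{proof}

Let $\cI$ be the set of non-zero proper ideals of the form $I(\varphi)$, with $\varphi$ an admissible matrix. It is closed under sums. For $I\in\cI$, a minimal set of generators defines a matrix $\xi\colon V\to\unit$.

\begin{lemma}\label{lem:row}
Both $\xi$ and its transpose $\xi^\vee\colon\unit\to V^\vee$ are admissible.
\end{lemma}
\begin{proof}
Let $I=I(\varphi)$ with $\varphi\colon X\to Y$ admissible. By naturality, $\psi(\varphi)$ is admissible. Its image is $IZ$ by Lemma~\ref{lem:entries}, so it has the minimal free cover $\xi\otimes1_Z$ of $IZ$ as a summand. Hence a twist of $\xi$ is admissible.

In the same way, a twist of $\xi^\vee$ is a summand of $\psi(\varphi^\vee)^\vee$. The latter is the map $e_\mu X^{\otimes d}\to\bigoplus_iX^{\otimes(i-1)}\otimes Y\otimes X^{\otimes(d-i)}$ given by $\varphi$ in each factor, with $\mu$ now determined by the rank of $X$. This description is natural in $\varphi$ and uses no duals, so the map is admissible.
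\end{proof}

Complete $\xi$ to a distinguished triangle
\begin{equation}\label{eq:W}
V\xto{\xi}\unit\xto{z}C\xto{q}V\otimes S.
\end{equation}

\begin{lemma}\label{lem:dual}
The maps $\xi,z,q$ are $\otimes$-nilpotent, $z\neq0$, and $C$ is dualizable. If $q^\sharp$ denotes the mate of $q$, there is a unit $t\in R^0$ for which
\begin{equation}\label{eq:Wdual}
C^\vee\xto{z^\vee}\unit\xto{\xi^\vee}V^\vee\xto{t\,q^\sharp}C^\vee\otimes S
\end{equation}
is distinguished.
\end{lemma}
\begin{proof}
The entries of $\xi$ lie in $\gm$. For $z$ and $q$ we use Lemma~\ref{lem:basic}(b). If $z$ were not $\otimes$-nilpotent, it would be split injective, forcing $\xi=0$. If $q$ were not $\otimes$-nilpotent, the minimal generators of $I$ would satisfy a relation with a unit coefficient. Since $I$ is nilpotent, $\ann(I)\neq0$. Its elements factor through $z$, so $z\neq0$.

Complete $\xi^\vee$ to a distinguished triangle $\unit\xto{\xi^\vee}V^\vee\xto{q'}C'\xto{p}S$. As with $z$, the map $p$ is $\otimes$-nilpotent. Put $G=C\otimes S^{-1}$, and let $z'\colon S^{-1}\to G$ and $r\colon G\to V$ be the desuspensions of $z$ and $q$. Since $q'\xi^\vee=0$ and $\xi r=0$, exactness provides $c\colon\unit\to C'\otimes G$ and $e\colon G\otimes C'\to\unit$ with
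\[(1\otimes r)c=(q'\otimes1)\mathrm{coev}_V,\qquad e(1\otimes q')=\mathrm{ev}_V(r\otimes1).\]
The zigzags $\zeta=(e\otimes1)(1\otimes c)\in\End(G)$ and $\zeta'=(1\otimes e)(c\otimes1)\in\End(C')$ satisfy $r\zeta=r$ and $\zeta'q'=q'$. Hence $1-\zeta=z'g$ and $1-\zeta'=g'p$ for some $g,g'$. The scalars $gz'$ and $pg'$ are nilpotent, so $\zeta$ and $\zeta'$ are invertible. Therefore $e$ is a perfect pairing, and it identifies $q'$ with $r^\vee$.

Thus $C$ is dualizable, and we may take $C'=C^\vee\otimes S$ and $q'=q^\sharp$. The dual of \eqref{eq:W} is exact, since $\Hom(A^\vee,B)=\Hom(\unit,B\otimes A)$ for dualizable $A$. So $p$ and $z^\vee\otimes1_S$ are both weak cokernels of $q^\sharp$, and each is a scalar multiple of the other. As $z\neq0$ and $R$ is local, $p=-t(z^\vee\otimes1_S)$ for a unit $t$. Rescaling $C'$ by $t$ and rotating gives \eqref{eq:Wdual}.
\end{proof}

\subsection{The classification of admissible matrices}
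The key step compares the two triangles. It shows that the single scalar $t$ dictates the parity of every generator.

\begin{proposition}\label{prop:parity}
Let \eqref{eq:W} and \eqref{eq:Wdual} be distinguished triangles, where $V$ and $C$ are any dualizable objects, $t$ is a unit, and $\xi$ and $q$ are $\otimes$-nilpotent. If a line $E$ is a retract of $V$, then $t\equiv\dim E\pmod{\gm}$.
\end{proposition}
\begin{proof}
Rotate \eqref{eq:W}, and tensor \eqref{eq:Wdual} with $C$. The left square below commutes, so there is a map $\beta$ completing the diagram:
\[
\begin{array}{ccccccc}
\unit&\xto{\quad z\quad}&C&\xto{\quad q\quad}&V\otimes S&\xto{\ -\xi\otimes1\ }&S\\[2pt]
\big\downarrow\rlap{$\scriptstyle\mathrm{coev}$}&&\big\|&&\big\downarrow\rlap{$\scriptstyle\beta$}&&\big\downarrow\rlap{$\scriptstyle\mathrm{coev}\otimes1$}\\[2pt]
C\otimes C^\vee&\xto{1\otimes z^\vee}&C&\xto{1\otimes\xi^\vee}&C\otimes V^\vee&\xto{1\otimes tq^\sharp}&C\otimes C^\vee\otimes S.
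\end{array}
\]
Let $b\colon V\otimes V\otimes S\to C$ be the mate of $\beta$, with the first copy of $V$ paired against $V^\vee$. Let $b^\sigma$ be its composite with the symmetry of $V\otimes V$. The middle square says that $b(1_V\otimes q)=\xi\otimes1_C$. In the right square, pair $C^\vee$ against a copy of $C$ and interchange the two copies of $S$, which contributes a factor $-1$. The result is $t\,b^\sigma(1_V\otimes q)=\xi\otimes1_C$. By exactness,
\begin{equation}\label{eq:symmetric}
b-t\,b^\sigma\quad\text{factors through}\quad1_V\otimes\xi\otimes1_S.
\end{equation}

Choose $\iota\colon E\to V$ and $\pi\colon V\to E$ with $\pi\iota=1$. Put $a=\xi\iota$ and $\varepsilon=\dim E$. Let $\ga$ be the class of multiples of $a$, that is, of morphisms $g\colon A\to B$ such that $g\otimes1_E$ factors through $1_A\otimes a$. This is a $\otimes$-ideal of morphisms which contains $a$, and membership is unaffected by twisting. It does not contain the identity of $\unit$, since $a\in\gm$.

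Suppose, for a contradiction, that $1-\varepsilon t$ is a unit. Put $b_E=b(\iota\otimes1_V\otimes1_S)$. Then
\begin{equation}\label{eq:homotopy}
b_E(1_E\otimes q)=a\otimes1_C,\qquad b_E(1_E\otimes\iota\otimes1_S)\in\ga,
\end{equation}
where the second relation follows by precomposing \eqref{eq:symmetric} with $\iota\otimes\iota\otimes1_S$.

The map $q_E=(\pi\otimes1_S)q$ is $\otimes$-nilpotent, so there is a least $s\geq1$ with $q_E^{\otimes s}\in\ga$. Write $y=q_E^{\otimes(s-1)}\colon A\to B$, so that $y\notin\ga$. Since $y\otimes q_E\in\ga$, there is a map $c$ with
\[y\otimes1_E\otimes q_E=c\,(1_A\otimes a\otimes1_C).\]
By \eqref{eq:homotopy}, the map
\[y\otimes1_E\otimes\pi\otimes1_S-c\,(1_A\otimes b_E)\colon\ A\otimes E\otimes V\otimes S\longrightarrow B\otimes E\otimes E\otimes S\]
vanishes after precomposition with $1_{A\otimes E}\otimes q$. It therefore factors through $1_{A\otimes E}\otimes\xi\otimes1_S$. Precomposing with $1_{A\otimes E}\otimes\iota\otimes1_S$ and using \eqref{eq:homotopy} again, we find that $y\otimes1_{E\otimes E\otimes S}\in\ga$. This contradicts $y\notin\ga$.
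\end{proof}

When every matrix over $R$ has a free cone, the next result is due to Hovey and Lockridge \cite[Propositions~2.4 and~2.5]{HL07}. Their argument starts from the cone of a single element of $R$, which is not available here.

\begin{theorem}\label{thm:matrices}
Exactly one of the following holds.
\begin{enumerate}
\item The set $\cI$ is empty, and every admissible matrix is the direct sum of an isomorphism and a zero map.
\item We have $\cI=\{(a)\}$ for some $a\in R^1$ with $\ann(a)=(a)$. The triangle
\[\unit\xto{a}S\xto{a}S^{\otimes2}\xto{va}S\]
is distinguished for some unit $v$. Every admissible matrix is a direct sum of an isomorphism, a zero map, and twists of $a$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $I\in\cI$, with triangles \eqref{eq:W} and \eqref{eq:Wdual}. Proposition~\ref{prop:parity} applies to this pair. It also applies with the two triangles interchanged and $t$ replaced by $t^{-1}$. Since $V$ is free and non-zero, $t\equiv\varepsilon$ for a sign $\varepsilon$, and every line which is a retract of $V$ or of $C$ has dimension $\varepsilon$. By Lemma~\ref{lem:basic}(d), $C$ is free, and it is non-zero because $z\neq0$. Thus
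\begin{equation}\label{eq:dims}
\dim V+\dim C=\varepsilon(\rk V+\rk C)\neq1,
\end{equation}
and all entries of $q\colon C\to V\otimes S$ are odd.

Put $J=I(z)\in\cI$. Exactness at $\unit$ gives $I=\ann J$ and $J=\ann I$. The triangle \eqref{eq:W} yields a free resolution
\[\cdots\to S^{-1}\xto{d_3}C\otimes S^{-1}\xto{d_2}V\xto{d_1}\unit\]
of $R/I$, with $I(d_3)=J$. Multiplication by any $y\in I$ on this resolution is null-homotopic, say $y=dh+hd$. Take the alternating sum of the categorical traces on the terms in degrees $0,1,2$. By cyclicity, everything cancels except the trace of $d_3h$. Hence $(1-\dim V-\dim C)\,y\in J$, and \eqref{eq:dims} gives $I\subseteq\ann I$. The same argument applied to $J$ gives $J\subseteq\ann J=I$. So $I=\ann I$ for every $I\in\cI$.

For $I,I'\in\cI$ it follows that $I+I'=\ann(I+I')\subseteq\ann I=I$. Hence $I$ is the only member of $\cI$. The matrix $q$ is non-zero, since otherwise $z$ would be split surjective. So $I=I(q)$ is generated by odd elements.

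Let $\xi_1,\dots,\xi_r$ be the entries of $\xi$. As $I(q)I=0$, the row $(\xi_1,0,\dots,0)$ kills all relations among the $\xi_i$. By exactness it equals $w\xi$ for some $w\in R$. Now $w\xi_1=\xi_1$ forces $w$ to be a unit, and so $r=1$. Thus $I=(a)$ with $a$ odd, and by periodicity we may take $a\in R^1$. The entries of $z$ are minimal generators of $J=(a)$, because $q^\sharp$ has entries in $\gm$. So $C$ is a line, and all three maps in \eqref{eq:W} are unit multiples of $a$. This gives the stated triangle.

Finally, an admissible matrix is the sum of an isomorphism and an admissible matrix $\varphi$ with entries in $\gm$. If $\varphi\neq0$, then $I(\varphi)=(a)$, so some entry is a unit multiple of $a$ and divides all the others. Row and column operations split off a twist of $a$. The complement is again admissible, and we conclude by induction.
\end{proof}

\section{Residue Fields in the Schur-finite Case}

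\subsection{Existence and uniqueness}
We construct points with some control over morphisms, which the nilpotence theorem will need.

\begin{proposition}\label{prop:point}
Let $\cK$ be a local Schur-finite rational tt-category. Let $f$ be a morphism with $f^{\otimes n}\otimes1_Z\neq0$ for all $n$ and all $Z\neq0$. Then there is a point $\Phi$ with kernel $0$ such that $\Phi f$ is not $\otimes$-nilpotent.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:splitting} to $f$ together with the identities of all non-zero objects. We obtain $j\colon\cK\to\cD$ which kills no non-zero object.

For $X\in\cK$, Lemma~\ref{lem:basic}(c) gives $jX=V\oplus N$, with $V$ free of some rank $(m|n)$ and $N$ a $\otimes$-nilpotent object. Put $\lambda=\lambda(m,n)$. Then $\Sch_\lambda(jX)$ is a finite sum of objects with a tensor factor $\Sch_\nu N$, $\nu\neq\emptyset$, so it is $\otimes$-nilpotent. Hence $\Sch_\lambda X$ is $\otimes$-nilpotent in $\cK$, and it vanishes because $\cK$ is local. Lemma~\ref{lem:Schur}(c) now gives $N=0$. So $j$ takes values in $\Free(R)$.

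In case (a) of Theorem~\ref{thm:matrices}, the functor $j$ splits every distinguished triangle, and base change to $k=R/\gm$ gives an ordinary point. In case (b), it sends every distinguished triangle to a sum of split triangles and twists of $(a,a,va)$. Such a twist does occur, since $a$ is admissible. Base change along the map $R\to k[x]/(x^2)$ of Lemma~\ref{lem:retract} then gives an exotic point, by Proposition~\ref{prop:exotic}. In both cases ranks are preserved, and the matrix $jf$ keeps a unit entry.
\end{proof}

\begin{theorem}\label{thm:existence}
A prime $\cP$ of a rational tt-category $\cK$ is the kernel of a point if and only if $\cK_\cP$ is Schur-finite. This holds for every $\cP$ when $\cK$ is Schur-finite.
\end{theorem}
\begin{proof}
A point with kernel $\cP$ induces a functor on $\cK_\cP$ which kills no non-zero object, and free modules are Schur-finite. For the converse, apply Proposition~\ref{prop:point} to $\cK_\cP$ and the identity of $\unit$. The last assertion holds because every object of $\cK_\cP$ is a retract of an object coming from $\cK$.
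\end{proof}

We write $\Phi_\cP$ for any point with kernel $\cP$, and we call $\cP$ ordinary or exotic according to its kind.

\begin{theorem}\label{thm:uniqueness}
Let $\Phi\colon\cK\to\Free(\Lambda)$ and $\Phi'\colon\cK\to\Free(\Lambda')$ be points with the same kernel $\cP$. Then there are a field $\Free(\Lambda'')$ of the same kind and ring maps $\Lambda\to\Lambda''\leftarrow\Lambda'$, inducing tt-functors, such that $\Lambda''\otimes_\Lambda\Phi\cong\Lambda''\otimes_{\Lambda'}\Phi'$ as tt-functors.
\end{theorem}
\begin{proof}
We use the algebra of matrix coefficients from Tannakian theory \cite{Del90}. Consider the category of pairs $(X,\beta)$, where $\beta\colon\Phi X\to\Lambda$ is linear of degree zero. It is filtered: it has finite sums, and parallel maps are coequalized by the cone of their difference, because $\Lambda$ is self-injective. Put
\[\cO=\colim_{(X,\beta)}\Phi'X,\]
and write $[\beta,w]$ for the class of $w\in\Phi'X$. Twisting $X$ extends this symbol to functionals of any degree. The tensor product makes $\cO$ a graded-commutative $\Lambda'$-algebra, which is flat because it is a filtered colimit of free modules. It is also a $\Lambda$-algebra, through $c\mapsto[c,1]$. The symbols are the matrix coefficients of a monoidal natural transformation
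\[\eta\colon\cO\otimes_{\Lambda'}\Phi'\longrightarrow\cO\otimes_\Lambda\Phi,\]
compatible with suspension.

We claim that $\eta_Z\neq0$ for $Z\notin\cP$. After twisting $Z$, choose a non-zero $\beta$ of degree zero on $\Phi Z$. If $[\beta,w]=0$ for all $w$ in a basis, then there is a map $f\colon(Z,\beta)\to(Y,\beta')$ with $\Phi'f=0$. But $\beta'\circ\Phi f=\beta\neq0$, which contradicts Lemma~\ref{lem:samekernel}.

The ideals $I(\eta_Z)$ for $Z\notin\cP$ are thus non-zero, finitely generated, and closed under products. Choose an ideal $\gp$ which is maximal among those containing none of them. It is prime. Let $\Phi X$ and $\Phi'X$ have rank $(m|n)$, and put $\mu=\mu(m,n)$. Then $\Sch_\mu X\notin\cP$, so $\Sch_\mu(\eta_X)=\eta_{\Sch_\mu X}$ is non-zero over the residue field of $\gp$. By Lemma~\ref{lem:Schur}(b), $\eta_X$ has full rank there. Hence $\eta$ is an isomorphism over $\cO_\gp$.

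In the ordinary case, take $\Lambda''$ to be the residue field of $\gp$. In the exotic case, flatness shows that the odd generator $x'$ of $\Lambda'$ satisfies $\ann(x')=(x')$ in $\cO_\gp$. Lemma~\ref{lem:retract} gives a map $\cO_\gp\to\Lambda''$. Triangulate $\Free(\Lambda'')$ so that base change from $\Lambda'$ is exact. A twist of the triangle $T_v$ over $\Lambda$ is a summand of a triangle in the image of $\Phi$. By the isomorphism $\eta$, its base change to $\Lambda''$ is distinguished. So base change from $\Lambda$ is exact as well.
\end{proof}

\begin{remark}\label{rem:sharp}
The identity of an exotic field is an exotic point. By Lemma~\ref{lem:samekernel}, an exotic field therefore has no ordinary point, although it is rational, rigid and Schur-finite. So the fields in Theorem~\ref{thm:Hyslop} do not suffice without an enhancement.

Theorem~\ref{thm:main} also has no direct analogue in positive characteristic. In the stable module category of $\mathbb{F}_5C_5$, the three-dimensional indecomposable $M$ satisfies $M\otimes M\cong\unit\oplus M$. This rules out any additive monoidal functor to finite free modules over a non-zero graded-commutative ring.
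\end{remark}

\subsection{Nilpotence and nerves of steel}
In this subsection, $\cK$ is a Schur-finite rational tt-category. A matrix over either kind of field is $\otimes$-nilpotent exactly when none of its entries is a unit, and then its tensor square is zero.

\begin{lemma}\label{lem:localnil}
If $\Phi_\cP(f)$ is $\otimes$-nilpotent, then there are $n\geq1$ and $Z\notin\cP$ such that $f^{\otimes n}\otimes1_Z$ factors through an object of $\cP$.
\end{lemma}
\begin{proof}
Otherwise $f^{\otimes n}\otimes1_Z\neq0$ in $\cK_\cP$ for all $n$ and all non-zero $Z\in\cK_\cP$, since $Z\oplus\Sigma Z$ comes from $\cK$. Proposition~\ref{prop:point} then gives a point with kernel $\cP$ which does not kill $f\otimes f$. This contradicts Lemma~\ref{lem:samekernel}.
\end{proof}

\begin{theorem}\label{thm:nilpotence}
A morphism $f$ of $\cK$ is $\otimes$-nilpotent if and only if $\Phi_\cP(f)$ is $\otimes$-nilpotent for every prime $\cP$.
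\end{theorem}
\begin{proof}
One direction is clear. Suppose that $f$ is not $\otimes$-nilpotent. The objects $Z$ with $f^{\otimes n}\otimes1_Z=0$ for some $n$ form a thick $\otimes$-ideal $\cN$ \cite[Proposition~2.12]{BalSSS}, and it is proper. Choose a maximal $\otimes$-multiplicative family of objects disjoint from $\cN$. By \cite[Lemma~2.2]{Bal05}, some prime $\cP\supseteq\cN$ avoids this family. By maximality the family is the complement of $\cP$, and for each $Y\in\cP$ there are $r\geq1$ and $Z'\notin\cP$ with $Y^{\otimes r}\otimes Z'\in\cN$.

Suppose that $\Phi_\cP(f)$ were $\otimes$-nilpotent. By Lemma~\ref{lem:localnil}, some $f^{\otimes n}\otimes1_Z$ with $Z\notin\cP$ factors through an object $Y\in\cP$. With $r$ and $Z'$ as above, $f^{\otimes nr}\otimes1_{Z^{\otimes r}\otimes Z'}$ factors through an object of $\cN$. It is therefore killed by tensoring with a further power of $f$. So $Z^{\otimes r}\otimes Z'\in\cN\subseteq\cP$, which is impossible.
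\end{proof}

\begin{corollary}\label{cor:ENC}
If $\cK$ is local, it satisfies the exact-nilpotence condition: for every distinguished triangle $Y\xto{g}\unit\xto{f}X\to\Sigma Y$, there are $n$ and $Z\neq0$ with $f^{\otimes n}\otimes1_Z=0$ or $g^{\otimes n}\otimes1_Z=0$.
\end{corollary}
\begin{proof}
Since $fg=0$, the column $\Phi_0(f)$ and the row $\Phi_0(g)$ cannot both have a unit entry. Apply Lemma~\ref{lem:localnil}.
\end{proof}

We recall some standard facts about the abelian category $\fpmod(\cK)$ of finitely presented additive presheaves; see \cite{BKS19,Bal20}. The Yoneda embedding $h$ is homological and monoidal, each $hX$ is flat, and every object is the image of some $hf$. A point $\Phi$ extends to an exact monoidal functor $\widehat\Phi$ from $\fpmod(\cK)$ to modules over its coefficient ring. A Serre $\otimes$-ideal $\cB$ \emph{lies over} $\cP$ if $h^{-1}(\cB)=\cP$.

\begin{theorem}\label{thm:steel}
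For every prime $\cP$, the kernel of $\widehat\Phi_\cP$ is the largest Serre $\otimes$-ideal lying over $\cP$.
\end{theorem}
\begin{proof}
Write $\Phi=\Phi_\cP$. The kernel of $\widehat\Phi$ lies over $\cP$. Let $\cB$ also lie over $\cP$, and let $M=\im(hf)\in\cB$ for some $f\colon X\to Y$. Suppose that $\widehat\Phi(M)\neq0$, so that $I=I(\Phi f)\neq0$.

Form $\psi(f)$ in $\cK$, using the rank of $\Phi Y$, and complete it to a triangle
\[T\xto{\psi(f)}Z\xto{g}T'\to\Sigma T.\]
By Lemma~\ref{lem:entries}, $Z\notin\cP$ and $\Phi g$ kills $I\cdot\Phi Z$. So $\Phi g$ has no unit entry. By Lemma~\ref{lem:localnil}, there are $n$ and $Z'\notin\cP$ such that $g^{\otimes n}\otimes1_{Z'}$ vanishes in $\fpmod(\cK)/\cB$.

On the other hand, $\ker(hg)=\im(h\psi(f))$ is a quotient of a sum of objects $h(Y^{\otimes(d-1)})\otimes M$, and so lies in $\cB$. Thus $g$ is a monomorphism modulo $\cB$. By flatness, so is $g^{\otimes n}\otimes1_{Z'}$. Hence $Z^{\otimes n}\otimes Z'\in h^{-1}(\cB)=\cP$, a contradiction.
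\end{proof}

\subsection{Recognizing ordinary primes}
In the rigid case, the only obstruction to being ordinary is the additivity of Euler characteristics.

\begin{proposition}\label{prop:additive}
A point $\Phi$ of a rigid rational tt-category is ordinary if and only if it kills $\dim Y-\dim X-\dim Z$ for every distinguished triangle $X\to Y\to Z\to\Sigma X$.
\end{proposition}
\begin{proof}
Dimension is additive on split triangles. If $\Phi$ is exotic, choose $f$ as in Lemma~\ref{lem:samekernel}, and let $g\colon U\to\unit$ be its mate. The entries of the row $\Phi g$ generate $(x)$. So the triangle on $\Phi g$ is the sum of a split triangle and exactly one twist of $T_v$. For this triangle the expression in the statement equals $\pm3$.
\end{proof}

Thus exotic points of rigid categories are excluded by May's axioms for the additivity of traces \cite{May01}. They are also excluded in the setting of \cite{BHR26}.

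\begin{corollary}\label{cor:Em}
If $\cC$ is a rational rigid $\EE_m$-2-ring with $m\geq3$, then every point of its homotopy category is ordinary.
\end{corollary}
\begin{proof}
The finite filtered objects of $\cC$ form a rigid $\EE_m$-2-ring whose unit has the same endomorphisms as that of $\cC$. The underlying object and the total associated graded are $\EE_m$-monoidal functors to $\cC$, and both induce the identity on these endomorphisms. Given a cofiber sequence $X\to Y\to Z$, apply both functors to the dimension of the two-step filtered object $X\to Y$. This gives $\dim Y=\dim X+\dim Z$.
\end{proof}

\appendix
\section{Non-Rigid 2-Rings}
In this appendix we realize the primes of a Schur-finite rational 2-ring by maps of 2-rings. We use the rational Nullstellensatz \cite[Theorem~A and Appendix~A]{BSY22}: every non-zero rational $\EE_\infty$-ring maps to an $\EE_\infty$-ring $L$ such that $\pi_*L$ is an even 2-periodic field with $\pi_0L$ algebraically closed.

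\begin{theorem}\label{thm:2ring}
Let $\cC$ be a Schur-finite rational 2-ring. Every prime $\cP$ is ordinary, and is the kernel of a map of 2-rings $\cC\to\Perf(L)$ with $L$ as above.
\end{theorem}
\begin{proof}
After localizing, we may assume that $\cP=0$. Let $\cK$ be the homotopy category of $\cC$, and let $\Phi$ be a point of $\cK$ with kernel $0$. For each isomorphism class of objects $X$, let $(m|n)$ be the rank of $\Phi X$. Put $V_X=\unit^{\oplus m}\oplus S^{\oplus n}$, and choose an isomorphism $\Phi V_X\cong\Phi X$. Note that $\Sch_{\lambda(m,n)}X=0$.

Let $\alpha$ range over the pairs consisting of an $X$ and one of the $m+n$ lines $E_\alpha$ in $V_X$, and put $T_\alpha=X\otimes E_\alpha^{-1}$. Let $\cG$ be the groupoid of finite sets labelled by such indices. It is the free symmetric monoidal $\infty$-groupoid on them, so the $T_\alpha$ define a symmetric monoidal functor $T\colon\cG\to\cC$. Using mapping spectra, put
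\[H(Y)=\colim_{(s,t)\in\cG^{\mathrm{op}}\times\cG}\map_\cC(T_s,T_t\otimes Y).\]
The mapping spectrum here is lax symmetric monoidal in $(s,t,Y)$, and the colimit is symmetric monoidal for Day convolution \cite[\S2.2.6]{HA}. Hence $H$ is an exact lax symmetric monoidal functor from $\cC$ to modules over the rational $\EE_\infty$-ring $H(\unit)$.

Rational homotopy orbits of finite groups are computed by coinvariants. So $\pi_0H(Y)=\Hom_\cE(\unit,Y)$, compatibly with products, where
\[\Hom_\cE(A,B)=\colim_{(s,t)}\Hom_\cK(T_s\otimes A,T_t\otimes B)\]
is the many-variable version of the category $\cE'$ in the proof of Theorem~\ref{thm:splitting}. In $\cE$ there are tautological maps $V_X\to X\to V_X$, with composite $\delta_X$. Contracting with the chosen bases and their duals extends $\Phi$ to a symmetric monoidal functor on $\cE$, which sends every $\delta_X$ to an identity matrix.

Invert in $H(\unit)$ the determinants of the two diagonal blocks of every $\delta_X$. The extension of $\Phi$ shows that the resulting $\EE_\infty$-ring $Q$ is non-zero. In the corresponding localization of $\cE$, each $\delta_X$ is invertible, because its off-diagonal blocks have odd entries. So $V_X$ is a retract of $X$ there. By Lemma~\ref{lem:Schur}(c), its complement in the idempotent completion vanishes.

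It follows that $H'=Q\otimes_{H(\unit)}H$ sends $X$ to a free $Q$-module of the same rank as $\Phi X$, and that the maps $H'(X)\otimes_QH'(Y)\to H'(X\otimes Y)$ are equivalences. Thus $H'\colon\cC\to\Perf(Q)$ is a map of 2-rings. Base change along a map $Q\to L$ gives a map of 2-rings with kernel $0$. On homotopy categories it is an ordinary point, so the prime is ordinary by Lemma~\ref{lem:samekernel}.
\end{proof}

\begin{thebibliography}{BHR26}

\bibitem[Bal05]{Bal05} P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem[Bal10a]{BalSSS} P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010), 1521--1563.

\bibitem[Bal10b]{BalICM} P.~Balmer, \emph{Tensor triangular geometry}, Proceedings of the International Congress of Mathematicians (Hyderabad, 2010), vol.~II, 85--112.

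\bibitem[Bal20]{Bal20} P.~Balmer, \emph{Nilpotence theorems via homological residue fields}, Tunis. J. Math. \textbf{2} (2020), 359--378.

\bibitem[BKS19]{BKS19} P.~Balmer, H.~Krause and G.~Stevenson, \emph{Tensor-triangular fields: ruminations}, Selecta Math. \textbf{25} (2019), Paper No.~13.

\bibitem[BN26]{BN26} P.~Balmer and C.~Ni, \emph{Integral Schur-finiteness and the Nerves-of-Steel Conjecture}, arXiv:2612.47015.

\bibitem[BS01]{BS01} P.~Balmer and M.~Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra \textbf{236} (2001), 819--834.

\bibitem[BHR26]{BHR26} T.~Barthel, L.~Hyslop and M.~Ramzi, \emph{Geometric points in tensor triangular geometry}, arXiv:2603.25664.

\bibitem[BSY22]{BSY22} R.~Burklund, T.~M.~Schlank and A.~Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

\bibitem[Cou26]{Cou26} K.~Coulembier, \emph{Another counterexample to the Nerves of Steel Conjecture}, arXiv:2609.03489.

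\bibitem[Del90]{Del90} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, vol.~II, Birkh\"auser, 1990, 111--195.

\bibitem[Del02]{Del02} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem[HL07]{HL07} M.~Hovey and K.~Lockridge, \emph{Triangulations of projective modules}, arXiv:0704.3633.

\bibitem[HPS97]{HPS} M.~Hovey, J.~H.~Palmieri and N.~P.~Strickland, \emph{Axiomatic stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~610.

\bibitem[Hys25]{Hys25} L.~Hyslop, \emph{Towards the nerves of steel conjecture}, J. Algebra (2025).

\bibitem[Hys26]{Hys26} L.~Hyslop, \emph{A nilpotence theorem for rational rigid 2-rings of moderate growth}, arXiv:2605.24637.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[May01]{May01} J.~P.~May, \emph{The additivity of traces in triangulated categories}, Adv. Math. \textbf{163} (2001), 34--73.

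\bibitem[OS20]{OS} P.~O'Sullivan, \emph{Super Tannakian hulls}, arXiv:2012.15703.

\bibitem[Raz74]{Raz74} Yu.~P.~Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38} (1974), 723--756.

\bibitem[Xu26]{Xu26} P.~Xu, \emph{Tensor triangular geometry of band algebras}, arXiv:2610.11979.

\end{thebibliography}

\end{document}
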